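\documentclass[aps,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bH}{\bar H}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Flavour Protection: the smallest symmetries for TeV-scale New Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact symmetries of the left-handed quarks, continuous or discrete, which give $K$, $D$ and $B$ mixing the CKM suppression of Minimal Flavour Violation, to all orders in the Yukawa couplings. The smallest ones are finite, with 24, 96 or 360 elements according to how much alignment is assumed. We also give finite groups which reproduce the complete dimension-six theories based on $U(2)^3$ and on $SU(2)_q\times U(1)_X$ through seven spurion insertions.
\end{abstract}

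\maketitle

\section{Introduction: how much symmetry does the flavour problem need?}

Meson mixing pushes New Physics (NP) with generic flavour couplings to scales of order $10^4$~TeV. Under the hypothesis of Minimal Flavour Violation (MFV)~\cite{MFV}, the NP amplitudes carry the same CKM factors as in the Standard Model and the bound drops to a few TeV. This is the central conclusion of Ref.~\cite{Isidori}. It rests on a large group, $SU(3)^3$, and it is only a sufficient condition.

The group has since been reduced to $U(2)^3$~\cite{U2}. More recently, Greljo, Palavri\'c and Stefanek~\cite{MFP} have identified $SU(2)_q\times U(1)_X$ as the minimal choice among {\em connected} groups.

Less is known about groups which are not connected. Abelian ones are excluded by combining $K$ and $D$ mixing~\cite{BD,Blum}. Kakushadze~\cite{Kak} observed that the binary tetrahedral group, when unbroken, admits only $SU(2)$-invariant four-fermion operators, and used it in a model with a scale of 10--100~TeV. Zwicky and Fischbacher~\cite{ZF} showed that every irreducible finite subgroup of $SU(3)$ admits new $\Delta F=2$ invariants once Yukawa couplings are inserted, and reached the TeV scale under additional dynamical assumptions. Binary polyhedral groups have also been used to reproduce the mass textures of $U(2)$ models~\cite{textures}.

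These works leave three questions:
\begin{enumerate}
\item[i.] which symmetries give the CKM suppression of MFV, with all Yukawa insertions included;
\item[ii.] which are the smallest;
\item[iii.] whether a finite group can protect all dimension-six operators as well as the continuous groups do.
\end{enumerate}
We answer the first two for the left-handed quarks, through conditions which are both necessary and sufficient. These are stated in Sect.~\ref{sect:class} and proved in Sects.~\ref{sect:nec} and~\ref{sect:suf}. The third question has a positive answer, given in Sect.~\ref{sect:full}. The facts we use about polyhedral groups are classical. To our knowledge the classification is new.

\section{What CKM suppression requires of a symmetry}
\label{sect:class}

\subsection{CKM protection}

The three doublets $Q_L$ span a flavour space $\mathbb C^3$. The matrices $\Sigma_u=Y_UY_U^\dagger$ and $\Sigma_d=Y_DY_D^\dagger$ act on it, with orthonormal eigenvectors $(u,c,t)$ and $(d,s,b)$ such that $\la u_i|d_j\ra=V_{ij}$. The projector on a unit vector $x$ is denoted by $P_x$.

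We count powers of the Wolfenstein parameter, taking $\lambda\to0$ at fixed $A\neq0$, $\rho$, $\eta\neq0$ and $y_t\ne0$, with
\begin{equation}
y_u,\,y_c=\cO(\lambda^4)~,\qquad y_s=\cO(\lambda^2y_b)~,\qquad y_d=\cO(\lambda^3y_b)~.
\label{eq:yuk}
\end{equation}
{\em Small} $\tan\beta$ means $y_b=\cO(\lambda^3)$, and {\em large} $\tan\beta$ means fixed $y_b\neq0$.

The left-handed $\Delta F=2$ amplitudes come from
\begin{equation}
\cL_{\rm eff}=\frac{C_{ij,kl}}{2\Lambda^2}\,(\bar Q_L^i\gamma^\mu Q_L^k)(\bar Q_L^j\gamma_\mu Q_L^l)
\end{equation}
and from its weak-triplet partner, which has the same flavour structure. Only the part symmetric in $ij$ and in $kl$ contributes, so we regard $C$ as a Hermitian operator on ${\rm Sym}^2\mathbb C^3$. The amplitudes for $K$, $D$, $B_d$ and $B_s$ mixing are proportional to
\begin{equation}
a_K=\la dd|C|ss\ra~,\quad a_D=\la uu|C|cc\ra~,\quad a_d=\la dd|C|bb\ra~,\quad a_s=\la ss|C|bb\ra~.
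\end{equation}
For two $3\times3$ matrices we write $X\cdot X'$ for the projection of $X\otimes X'$ on ${\rm Sym}^2\mathbb C^3$. It gives $a_K=X_{ds}X'_{ds}$, and similarly in the other systems.

Let $G$ be any closed subgroup of $U(3)$. A {\em $G$-coefficient} is a smooth function $C(\Sigma_u,\Sigma_d)$, with no explicit dependence on $\lambda$, such that
\begin{equation}
C(g\Sigma_ug^\dagger,g\Sigma_dg^\dagger)=(g\otimes g)\,C(\Sigma_u,\Sigma_d)\,(g\otimes g)^\dagger\qquad\text{for all } g\in G~.
\end{equation}
No expansion in $y_t$ or $y_b$ is made. For a general $G$ the position of the two mass bases in $\mathbb C^3$ is physical. A choice of this position for each $\lambda$ will be called an {\em orientation}. We say that $G$ {\em protects} in a given orientation if every $G$-coefficient obeys the MFV counting
\begin{equation}
a_K,\,a_D=\cO(\lambda^{10})~,\qquad a_d=\cO(\lambda^6)~,\qquad a_s=\cO(\lambda^4)~.
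\label{eq:prot}
\end{equation}
Three remarks clarify the scope of this definition.
\begin{itemize}
\item Allowing only polynomial $C$ gives the same notion. For a compact group, every smooth covariant is a finite sum of polynomial covariants multiplied by smooth invariant functions~\cite{Poenaru}.
\item The left-handed $\Delta F=1$ currents are included. If $X$ is a Hermitian covariant matrix, Eq.~(\ref{eq:prot}) applied to $X\cdot X$ gives $X_{ds},X_{uc}=\cO(\lambda^5)$, $X_{db}=\cO(\lambda^3)$ and $X_{sb}=\cO(\lambda^2)$.
\item If the flavour group acts also on other fields, $G$ is its image on $Q_L$. All $G$-coefficients are then allowed, so the necessary conditions below apply to the full group.
\end{itemize}

\subsection{The classification}

Given a unit vector $e$, consider the elements of $G$ which have $e$ as an eigenvector. Divide each by its eigenvalue on $e$, since overall phases act trivially, and restrict it to the doublet space $e^\perp$. This defines a closed group $H\subset U(2)$, the {\em little group} of $e$. Its action on the Pauli matrices $\sigma_i$ of $e^\perp$ defines a rotation group $\bH\subset SO(3)$. A doublet $x$ corresponds to the unit vector $\bn_x=x^\dagger\vec\sigma x/x^\dagger x$. We write $\det^2\not\equiv1$ if $(\det h)^2\neq1$ for some $h\in H$.

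An orientation is {\em hierarchical} with respect to an orthonormal frame $(f_1,f_2,f_3=e)$ if both mass bases satisfy
\begin{equation}
\la f_a|q_i\ra=\cO\big(\lambda^{|\kappa_a-\kappa_i|}\big)~,\qquad \kappa=(3,2,0)~.
\label{eq:hier}
\end{equation}
This is the pattern of the CKM matrix itself. It includes up alignment, down alignment and the intermediate cases of minimally broken $U(2)^3$.

Our main result consists of three statements, valid for every closed $G\subset U(3)$. Here $A_4$, $S_4$ and $A_5$ are the rotation groups of the tetrahedron, the octahedron and the icosahedron.

\medskip
{\bf I.} {\em Free choice of orientation, small $\tan\beta$.}\\
$G$ protects in some orientation if and only if, for some $e$, $\bH$ is $A_4$, $S_4$, $A_5$ or $SO(3)$. The smallest such $G$ has {\bf 24} elements.

\medskip
{\bf II.} {\em Free choice of orientation, large $\tan\beta$.}\\
$G$ protects in some orientation if and only if, for some $e$, $\bH$ is $S_4$, $A_5$ or $SO(3)$ and $\det^2\not\equiv1$. There is then a frame for which $G$ protects in all hierarchical orientations, at both small and large $\tan\beta$. The smallest such $G$ has {\bf 96} elements.

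\medskip
{\bf III.} {\em No alignment of the light generations with the group, either $\tan\beta$.}\\
For a given $e$, $G$ protects in all hierarchical orientations, for all frames with $f_3=e$, if and only if $\bH$ is $A_5$ or $SO(3)$ and $\det^2\not\equiv1$. The smallest such $G$ has {\bf 360} elements.

\medskip
Both MFV and $U(2)^3$ correspond to the largest possibility, $H=U(2)$.

\subsection{Polyhedral groups and the minimal orders}
\label{sect:facts}

Let $2T$, $2O$ and $2I$ be the preimages of $A_4$, $S_4$ and $A_5$ in $SU(2)$. Let $z$ be the number of scalar matrices in $H$, possibly infinite. We shall use four facts.
\begin{enumerate}
\item[F1.] A closed subgroup of $SO(3)$ either preserves a line, in which case we call it {\em axial}, or is one of $A_4$, $S_4$, $A_5$, $SO(3)$. Each of these four contains $A_4$.
\item[F2.] If $\bH$ is not axial, $H$ contains the quaternion group, and in particular $-1$. Indeed, the lifts of two $\pi$ rotations about perpendicular axes anticommute, so $-1$ is a commutator. The commutator subgroup of $H$ lies in $SU(2)$, and its image contains the three $\pi$ rotations of $A_4$.
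\item[F3.] Suppose $\det^2\not\equiv1$. For $\bH=S_4$ we have $z\geq4$, and if $z=4$ then $\det^2$ is the sign character. For $\bH=A_5$ or $SO(3)$ we have $z\geq6$. Indeed, a finite $z$ is even by F2. If $z=2$ then $\det$ is a character of $\bH$, and if $z=4$ then $\det^2$ is. The only non-trivial one-dimensional character of these three groups is the sign of $S_4$.
\item[F4.] The lowest non-zero spin containing an invariant is 3 for $A_4$, 4 for $S_4$ and 6 for $A_5$~\cite{Meyer}. A tensor with $r$ doublet indices contains only spins up to $r/2$. Hence an $H$-invariant tensor with equally many upper and lower indices is $U(2)$-invariant if $r\leq6$ for $S_4$, and if $r\leq10$ for $A_5$ or $SO(3)$. This is the unitary-design property of these groups~\cite{designs}.
\end{enumerate}

The minimal orders follow from the criteria in I--III. Since $|G|\geq|H|=z|\bH|$, F2 and F3 give the lower bounds $2\times12$, $4\times24$ and $6\times60$. They are attained by $G=H\oplus1$ with
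\begin{equation}
H_{24}=2T~,\qquad H_{96}=\{\,\xi g:\ g\in2O,\ \xi^4={\rm sgn}\,g\,\}~,\qquad H_{360}=2I\times\mathbb Z_3~.
\end{equation}
The last two are the reflection groups $G_8$ and $G_{20}$ of Ref.~\cite{ST}.

\section{Why the conditions are necessary}
\label{sect:nec}

\subsection{Reduction to the little group}
\label{sect:red}

Suppose that $G$ protects in some orientation. By compactness there is a sequence $\lambda\to0$ along which $P_t$ converges to some $P_e$. We work along this sequence, and first show that the little group of $e$ protects as well. The construction is the analogue, for arbitrary $G$, of the non-linear treatment of the top Yukawa coupling~\cite{nonlinear}.

Every rank-one projector close to the orbit of $P_e$ has a unique nearest point on the orbit, which depends on it smoothly and covariantly. Write the point nearest to $P_t$ as $gP_eg^\dagger$ with $g\in G$. Given an $H$-coefficient $F$, define
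\begin{equation}
C=\chi\,(g\otimes g)\,F(g^\dagger\Sigma_ug,\,g^\dagger\Sigma_dg)\,(g\otimes g)^\dagger~.
\label{eq:ext}
\end{equation}
Here $\chi(\Sigma_u)$ is a smooth invariant cut-off, equal to one near the orbit of $y_t^2P_e$ and supported where $P_t$ and the nearest point are well defined. The ambiguity in $g$ drops out because $F$ is $H$-covariant, and $g$ can locally be chosen smooth. Thus $C$ is a $G$-coefficient.

The amplitudes of $C$ are those of $F$ in the orientation rotated by $g^\dagger$. Therefore $H$ protects in this rotated orientation, where again $P_t\to P_e$. No rotation is needed if $t=e$, or if the orbit of $P_e$ is finite.

Now apply Eq.~(\ref{eq:prot}) to $F=P_e\cdot P_e$. The bounds on $a_d$ and $a_s$ show that $b$, and hence $t$, lies within $\cO(\lambda^2)$ of the line through $e$. The projections of $(d,s)$ on $e^\perp$ are then orthonormal up to $\cO(\lambda^4)$, and so are those of $(u,c)$. For a real symmetric $3\times3$ matrix $\tau$, the coefficient $\sum\tau_{ij}\,\sigma_i\cdot\sigma_j$ therefore gives
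\begin{equation}
a_{K,D}=\bmm_{K,D}^T\,\tau\,\bmm_{K,D}+\cO(\lambda^4\|\tau\|)~.
\label{eq:m}
\end{equation}
The real and imaginary parts of $\bmm_K$ are orthonormal and perpendicular to $\bn_s$, and likewise for $\bmm_D$ and $\bn_c$. The angle between $\bn_s$ and $\bn_c$ is $2\theta$, with $\theta=\lambda+\cO(\lambda^3)$.

We shall also use the doublet
\begin{equation}
W=(1-P_e)(P_t-P_b)\,e~.
\end{equation}
Near the limit point, $W$ is a smooth $H$-covariant function of $\Sigma_{u,d}$ at large $\tan\beta$. It is also available at small $\tan\beta$ if $b=e$, since $P_b$ can then be replaced by $P_e$. Cut-offs as in Eq.~(\ref{eq:ext}) are understood. Since $\la e|P_t-P_b|e\ra=\cO(\lambda^4)$,
\begin{equation}
\la q|W\ra=V_{tq}^*\la t|e\ra+\cO(\lambda^6)\quad(q=d,s)~,\qquad |W|\simeq A\lambda^2~.
\label{eq:W}
\end{equation}

\subsection{Four obstructions}

\subsubsection{Axial groups}

This is the argument of Refs.~\cite{BD,Blum,MFP}. If $\bH$ preserves the line through the unit vector $\vec\ell$, then $\tau_{ij}=\ell_i\ell_j$ is invariant. By Eq.~(\ref{eq:m}), $|a_K|$ and $|a_D|$ are, up to $\cO(\lambda^4)$, the squared sines of the angles which this line forms with $\bn_s$ and $\bn_c$. One of these angles is at least $\theta$, so
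\begin{equation}
\max(|a_K|,|a_D|)\geq\lambda^2\,[1+o(1)]~.
\label{eq:o1}
\end{equation}

\subsubsection{Groups with $\det^2\equiv1$}

The doublet $\widetilde W=i\sigma_2W^*$ transforms as $\widetilde W\to(\det h)^{-1}h\widetilde W$. If $\det^2\equiv1$, the operator $|\widetilde W\widetilde W\ra\la ee|+{\rm h.c.}$ is covariant. By Eq.~(\ref{eq:W}), $W$ points along $s$ up to an angle $\cO(\lambda)$, so $\widetilde W$ points along $d$. Hence
\begin{equation}
|a_d|\simeq|W|^2\simeq A^2\lambda^4~.
\label{eq:o2}
\end{equation}

\subsubsection{Tetrahedral groups}

Take the twofold axes of $A_4$ as coordinate axes. The cubic $x_1x_2x_3$ is invariant, so the following coefficient is allowed:
\begin{equation}
F=|W|^2\sum_{ij}\tau_{ij}\,\sigma_i\cdot\sigma_j~,\qquad \tau_{ij}=\sum_k|\epsilon_{ijk}|\,(\bn_W)_k~.
\end{equation}
We claim that in every orientation there is a constant $c_0>0$ such that, for small $\lambda$,
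\begin{equation}
\max(|a_K|,|a_D|)\geq c_0\,\lambda^6~.
\label{eq:o3}
\end{equation}
Suppose not. Then $\bmm^T\tau\,\bmm=o(\lambda^2)$ for both $K$ and $D$ along a subsequence. Choose orthonormal vectors $X,Y,Z$ such that $\bn_{s,c}=\cos\theta\,Z\pm\sin\theta\,X$. Up to phases, $\bmm_{K,D}=\cos\theta\,X\mp\sin\theta\,Z+iY$, and
\begin{equation}
\bmm^T\tau\,\bmm=\cos^2\!\theta\,\tau_{XX}+\sin^2\!\theta\,\tau_{ZZ}-\tau_{YY}+2i\cos\theta\,\tau_{XY}\mp2\sin\theta\,(\cos\theta\,\tau_{XZ}+i\tau_{YZ})~.
\end{equation}
The difference of the two expressions gives $\tau_{XZ},\tau_{YZ}=o(\lambda)$. Their sum gives $\tau_{XY},\ \tau_{XX}-\tau_{YY}=\cO(\lambda^2)$. Using ${\rm tr}\,\tau=0$ and ${\rm tr}\,\tau^2=2$, we find
\begin{equation}
\tau_{ij}=\pm\sqrt3\,\big(Z_iZ_j-\tfrac13\delta_{ij}\big)+o(\lambda)~.
\end{equation}
The diagonal entries of $\tau$ vanish, so $Z_i^2=1/3+o(\lambda)$ for each $i$. The off-diagonal entries then give $\bn_W=\pm Z+o(\lambda)$.

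This contradicts the form of the CKM matrix. Label a doublet $x$ by $\zeta=\la d|x\ra/\la s|x\ra$. Up to $\cO(\lambda^3)$ we have $\zeta_s=0$, $\zeta_c=-\lambda$ and $\zeta_W=-\lambda(1-\rho+i\eta)$, while the midpoint $Z$ corresponds to $\zeta=-\lambda/2$. Near $\zeta=0$ the distance between the unit vectors is twice the distance in $\zeta$. Thus
\begin{equation}
|\bn_W-Z|=\lambda\,|1-2\rho+2i\eta|+\cO(\lambda^3)~,
\end{equation}
which is not $o(\lambda)$ because $\eta\neq0$. This proves Eq.~(\ref{eq:o3}).

\subsubsection{Misaligned octahedral groups}

Take the fourfold axes of $S_4$ as coordinate axes. The group acts by signed permutations, so $F=\sum_i(W^\dagger\sigma_iW)^2\,\sigma_i\cdot\sigma_i$ is allowed. Let $\bn_s=(1,1,0)/\sqrt2$. Then $\bn_W\to\bn_s$, and $\bmm_K=(i/\sqrt2,-i/\sqrt2,1)$ up to a phase. Eq.~(\ref{eq:m}) gives
\begin{equation}
|a_K|\simeq\tfrac12|W|^4\simeq\tfrac12A^4\lambda^8~.
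\label{eq:o4}
\end{equation}

\subsection{Completing the argument}

Necessity in I follows from Eq.~(\ref{eq:o1}) and F1. Necessity in II follows from Eqs.~(\ref{eq:o1}), (\ref{eq:o2}) and (\ref{eq:o3}).

For III, first take an orientation with $(u,c,t)=(f_1,f_2,e)$. Eq.~(\ref{eq:o1}) shows that $\bH$ is not axial at the given $e$. Conjugation by $-1\in H$ then splits the Lie algebra of $G$ into a block-diagonal part and a part which mixes $e$ with $e^\perp$. The latter is a real $H$-invariant subspace of the doublet space. The quaternion group acts irreducibly on $\mathbb C^2=\mathbb R^4$, so only two cases occur.
\begin{itemize}
\item The subspace is the whole doublet space. Its commutators then generate $su(3)$, and $H=U(2)$ satisfies the condition.
\item The subspace is zero. The orbit of $P_e$ is then finite, so $H$ protects in all the hierarchical orientations. Take $(d,s,b)=(f_1,f_2,e)$, for which $W$ is available at either $\tan\beta$. Since $f_2$ is arbitrary, Eqs.~(\ref{eq:o2}), (\ref{eq:o3}) and (\ref{eq:o4}) exclude $\det^2\equiv1$, $A_4$ and $S_4$.
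\end{itemize}
The numerical importance of each obstruction is illustrated in Table~\ref{tab:obs}.

\begin{table}[t]
\begin{center}
\begin{tabular}{lccc}
\hline
Little group & ~~Amplitude~~ & ~~Typical size~~ & ~~$\Lambda/\Lambda_{\rm MFV}$~~\\
\hline
axial & $a_K$ or $a_D$ & $\lambda^2$ & $\sim600$\\
tetrahedral & $a_K$ or $a_D$ & $\lambda^2|V_{ts}|^2$ & $\sim25$\\
$\det^2\equiv1$ & $a_d$ & $|V_{ts}|^2$ & $\sim5$\\
octahedral, misaligned & $a_K$ & $|V_{ts}|^4/2$ & $\sim3$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:obs} The four obstructions. The last three require $W$ to be available. The last column is an order-of-magnitude estimate of the bound on $\Lambda$ relative to the MFV one. It compares the typical size with $|V_{td}V_{ts}|^2$ for $a_K$ and with $|V_{td}|^2$ for $a_d$, assuming generic phases and, in the first two rows, that the effect appears in $K$ mixing.}
\end{table}

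\section{Why the conditions are sufficient}
\label{sect:suf}

Every $G$-coefficient is an $H$-coefficient, so it is enough to consider $H$. We split ${\rm Sym}^2\mathbb C^3=E_2\oplus E_1\oplus E_0$, where $E_p$ carries $p$ doublet indices. We also write $\Pi=1-P_e$ and
\begin{equation}
\Sigma_q=\begin{pmatrix}L_q&v_q\\ v_q^\dagger&\alpha_q\end{pmatrix}\qquad(q=u,d)~,
\end{equation}
with $v_q$ a doublet and $L_q$ a $2\times2$ matrix. The $\alpha_q$ are invariant and bounded. We expand $C$ in $v_q$, $v_q^\dagger$ and $L_q$ at fixed $\alpha_q$, and all remainders are uniform in $\alpha_q$.

\subsection{Small $\tan\beta$ with up alignment}

Let $\bH$ be non-axial. Choose $t=e$, with $\bn_c$ on a threefold axis. Then $v_u=0$, $L_u$ and $v_d$ are $\cO(\lambda^8)$, and $L_d=\cO(\lambda^{10})$. Hence
\begin{equation}
C=C_0+C_1(L_u)+C_2(v_d)+\cO(\lambda^{10})~,
\end{equation}
with $C_0$ invariant and $C_{1,2}$ real-linear and covariant.

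The spaces $E_p$ are irreducible and have different dimensions. By Schur's lemma, $C_0$ is a combination of $\Pi\cdot\Pi$, $\Pi\cdot P_e$ and $P_e\cdot P_e$. These satisfy Eq.~(\ref{eq:prot}) because $P_e=P_t$.

The terms $C_{1,2}$ are $\cO(\lambda^8)$. They can matter only in $a_K$ and $a_D$, and only through their $E_2\to E_2$ block, since a light quark along $e$ costs a further $\lambda^2$. This block vanishes for $C_2$ because $-1\in H$. The term $C_1$ commutes with the threefold rotation, which leaves $L_u$ fixed and has three distinct eigenvalues on $E_2$. Its block is thus diagonal in the basis $(uu,uc,cc)$. It gives $a_D=0$, and enters $a_K$ with two Cabibbo factors, at $\cO(\lambda^{10})$. This proves I.

\subsection{Hierarchical orientations}

Let $\det^2\not\equiv1$. If $\bH$ is $A_5$ or $SO(3)$, take any frame with $f_3=e$. If $\bH=S_4$, take $\bn_{f_2}$ on a fourfold axis. We show that $H$ protects in every hierarchical orientation, at either $\tan\beta$. This completes the proof of II and III.

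\subsubsection{The expansion}

Eqs.~(\ref{eq:yuk}) and (\ref{eq:hier}) imply $(\Sigma_q)_{ab}=\cO(\lambda^{\kappa_a+\kappa_b})$ in the frame. Each doublet index of a spurion therefore costs $\lambda^2$, and a further $\lambda$ if it is along $f_1$. Up to $\cO(\lambda^{10})$ we need only monomials with $k\leq4$ spurion indices, where $v$ and $v^\dagger$ count once and $L$ counts twice.

By a {\em term} we mean a part of the expansion with fixed degree in each of $v_q$, $v_q^\dagger$, $L_q$, restricted to one block $E_{p'}\to E_p$. Each term is covariant, and is given by an invariant tensor with $k+p+p'$ indices. Its imbalance between upper and lower indices is
\begin{equation}
\delta=\#v-\#v^\dagger-(p-p')~,\qquad|\delta|\leq k+|p-p'|\leq6~.
\end{equation}
The scalar matrices in $H$ force $\delta$ to be a multiple of $z$, or zero if $z$ is infinite. By F2 and F3, $\delta$ is even and $|\delta|\neq2$.

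If $|\delta|=6$, then $k=4$ and $\{p,p'\}=\{0,2\}$. Such a term is $\cO(\lambda^8)$ in $a_{d,s}$ and $\cO(\lambda^{12})$ in $a_{K,D}$, and can be dropped. By F3, the remaining terms have $\delta=0$, except that $|\delta|=4$ is possible for $\bH=S_4$ with $z=4$.

\subsubsection{A selection rule}

Consider a matrix element of a term, with $j$ indices along $f_1$ in the bra and $j'$ in the ket. For a monomial in this element, let $\nu$ be the number of upper minus lower spurion indices along $f_1$. We claim that
\begin{equation}
|\nu|\geq|j-j'|~.
\label{eq:sel}
\end{equation}

For $A_5$ and $SO(3)$ the tensor has $\delta=0$ and at most eight indices. By F4 it is $U(2)$-invariant, and rephasing $f_1$ gives $\nu=j-j'$.

For $S_4$, the fourfold rotation lifts to an element $h={\rm diag}(i\xi,\xi)$ of $H$, in the basis $(f_1,f_2)$. Covariance under $h$ requires $\xi^\delta\,i^{\,\nu-(j-j')}=1$. If $|\delta|=4$, then $\det^2$ is the sign character. The rotation is an odd permutation, so $(i\xi^2)^2=-1$, that is $\xi^4=1$. Thus $\xi^\delta=1$ in all cases, and $\nu\equiv j-j'$ modulo 4. Since $|j-j'|\leq2$, Eq.~(\ref{eq:sel}) follows.

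\subsubsection{Power counting}

In the frame, the components of the external states are at most of order
\begin{equation}
d,u\sim(1,\lambda,\lambda^3)~,\qquad s,c\sim(\lambda,1,\lambda^2)~,\qquad b\sim(\lambda^3,\lambda^2,1)~.
\end{equation}
First extract a factor $\lambda^2$ for each spurion index, for each light quark along $e$, and for each $b$ in $e^\perp$. The number of these factors is
\begin{equation}
N=k+(2-p)+(2-p')\quad\text{in } a_{K,D}~,\qquad N'=k+(2-p)+p'\quad\text{in } a_{d,s}~.
\end{equation}
Both numbers are even because $\delta$ is.

In $a_K$, $a_D$ and $a_d$ there remains a factor $\lambda$ for each bra index not along $f_1$, and for each ket or spurion index along $f_1$. By Eq.~(\ref{eq:sel}) there are at least $(2-j)+j'+|j-j'|\geq2$ of them. Each term therefore gives
\begin{equation}
a_{K,D}=\cO(\lambda^{2N+2})~,\qquad a_d=\cO(\lambda^{2N'+2})~,\qquad a_s=\cO(\lambda^{2N'})~.
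\end{equation}
The value $N'=0$ would imply $\delta=-2$, which is forbidden. Hence $N'\geq2$, and the bounds on $a_d$ and $a_s$ hold. The bound on $a_{K,D}$ holds for $N\geq4$.

It remains to treat $N\leq2$. Here $|\delta|\leq N$, so $\delta=0$, and the tensor has $2k+4-N\leq6$ indices. By F4 it is $U(2)$-invariant, for $S_4$ too, and is thus a combination of products of Kronecker symbols. At least $p+p'-k=4-N\geq2$ quark indices are not contracted with spurions. Each product therefore contains a contraction between bra and ket. Up to invariant factors it has the form $\Pi\cdot X$, with
\begin{equation}
X\in\{\,\Pi,\ P_e,\ v_qe^\dagger,\ ev_q^\dagger,\ v_qv_{q'}^\dagger,\ L_q\,\}~.
\end{equation}
Apart from $\Pi=1-P_e$, these matrices have entries $\cO(\lambda^{\kappa_a+\kappa_b})$. The rotations (\ref{eq:hier}) preserve this pattern, because $\kappa_a+|\kappa_a-\kappa_i|\geq\kappa_i$. The $ds$ and $uc$ elements of both $\Pi$ and $X$ are then $\cO(\lambda^5)$, and $a_{K,D}=\cO(\lambda^{10})$, as required.

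\section{Finite symmetries for the full effective theory}
\label{sect:full}

A complete framework must also control operators with right-handed fields. For these, a simple counting argument transfers the known continuous solutions to finite groups.

Consider a flavour group which is a product of $SU(2)$ and $U(1)$ factors, with integer charges and a neutral Higgs field. Assume that every fermion and every spurion is a singlet or a doublet of each $SU(2)$. For each $U(1)$, let $Q_{\rm op}$ be the largest absolute charge of the operators of dimension up to six under consideration, and $Q_{\rm sp}$ that of the spurions. Make the replacements
\begin{equation}
SU(2)\to2I~,\qquad U(1)\to\mathbb Z_M~,\qquad M>Q_{\rm op}+7\,Q_{\rm sp}~.
\end{equation}
{\em The finite group then allows exactly the same terms as the continuous one, through seven spurion insertions.}

Indeed, such a term has at most $4+7=11$ indices of each $SU(2)$. Invariance under $-1\in2I$ makes this number even, so only integer spins up to 5 occur. By F4, every $2I$ invariant among them is an $SU(2)$ singlet. Each total $U(1)$ charge is a multiple of $M$ and smaller than $M$ in modulus, so it vanishes.

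No alignment of the spurions with the finite group is needed. There are two immediate applications.
\begin{itemize}
\item For $U(2)^3$ with conserved baryon number, $Q_{\rm op}=2$ and $Q_{\rm sp}=1$. We can take $M=10$, and the resulting group acts as
\begin{equation}
(2I\times\mathbb Z_5)_{Q_L}\times(2I\times\mathbb Z_5)_{U_R}\times(2I\times\mathbb Z_5)_{D_R}~.
\end{equation}
The spurions of Ref.~\cite{U2} are $\cO(\lambda^2)$ or smaller. Every dimension-six coefficient, including the left-right and dipole ones, then has its $U(2)^3$ form up to $\cO(\lambda^{16})$. In particular the $U(2)^3$ relation between $b\to d$ and $b\to s$ amplitudes is retained. For orientation, $|V_{cb}|^8\approx10^{-11}$, so an operator probing $10^6$~TeV would be sensitive to the difference only for $\Lambda$ below about 3~TeV.
\item The model of Ref.~\cite{MFP}, which includes leptons, has three doublet spurions and one singlet, all of order $10^{-2}$. Its selection rules are reproduced through seven insertions by $2I\times\mathbb Z_M$. None of its four continuous generators is therefore needed once the assumption of connectedness is dropped.
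\end{itemize}
We do not claim that these groups are the smallest ones for the full theory.

\section{Conclusions}

The CKM suppression of left-handed flavour-changing amplitudes needs much less symmetry than MFV assumes, and the amount can be stated exactly. It depends only on the subgroup which fixes the third generation. With suitable phases, its action on the light generations can be icosahedral if they are not aligned with the group, or octahedral if they lie close to a fourfold axis. A tetrahedral action works with up alignment at small $\tan\beta$, and fails in every orientation at large $\tan\beta$. The corresponding minimal orders are 360, 96 and 24. Finite groups also reproduce, through seven spurion insertions, the complete effective theories of Refs.~\cite{U2,MFP}.

Like MFV, these results concern the power counting of arbitrary symmetric coefficients. They do not exclude cancellations in specific models, and they do not address flavour-blind CP violation. Their use for model building is that a finite group can be broken spontaneously with neither exact Goldstone bosons nor flavour gauge bosons, which was the motivation of Refs.~\cite{Kak,ZF}. The construction of such a breaking sector, including the masses of possible pseudo-Goldstone bosons, remains to be done.

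\end{document}
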